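\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\p{\partial}
\def\f{\frac}
\def\L{{\cal L}}
\def\Lhat{\hat{\cal L}}
\def\Acal{{\cal A}}
\def\Dcal{{\cal D}}
\def\Fcal{{\cal F}}
\def\Wcal{{\cal W}}
\def\Xcal{{\cal X}}
\def\B{{\bf B}}
\def\eb{{\bf e}}
\DeclareMathOperator*{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the formula for the isomonodromic tau-function
of Hurwitz Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We give a short proof of the Kokotov--Korotkin formula for the isomonodromic
(Bergman) tau-function on Hurwitz spaces. The formula is rewritten in terms of
one divisor of degree zero with half-integer coefficients. The variations of
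all its factors then follow from a single bilinear relation, and their sum is
read off from one Laurent coefficient of a Cauchy kernel. Only classical
properties of the theta-function and the prime-form are used. The proof applies
in every genus and on every stratum.

\section{Introduction}

A point of the Hurwitz space $H_{g,N}(1,\dots,1)$ is represented by a compact
Riemann surface $\L$ of genus $g\ge 0$ and a meromorphic function $\l$ of degree
$N$ on $\L$ whose poles and critical points are all simple. The values
$\l_1,\dots,\l_M$ of $\l$ at the critical points $P_1,\dots,P_M$ serve as local
coordinates on this space. We write the divisor of $d\l$ as
$$\Dcal=\sum_k d_kD_k\,,\qquad \sum_k d_k=2g-2\,.$$
Here $D_m=P_m$ and $d_m=1$ for $m\le M$, while the remaining $D_k$ are the poles
of $\l$ and have $d_k=-2$. Each $D_k$ carries a distinguished local parameter
$x_k$, defined by
\begin{equation}\label{param}
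\l=\l_m+x_m^{d_m+1}\quad\text{near } P_m\,,\qquad\qquad
\l=x_k^{d_k+1}\quad\text{near a pole } D_k\,.
\end{equation}
A tensor with argument $D_k$ is always evaluated in the parameter $x_k$.

Choose canonical cycles $(a_\a,b_\a)$ avoiding $\Dcal$. Let $E(P,Q)$ be the
prime-form and put $W(P,Q)=d_Pd_Q\ln E(P,Q)$. In a local parameter $x$, with
$s=x(Q)-x(P)$,
\begin{equation}\label{diag}
E(P,Q)=s-\f{1}{12}S_B(x)\,s^3+O(s^4)\,,\qquad
W(P,Q)=\f{1}{s^2}+\f{1}{6}S_B(x)+O(s)\,,
\end{equation}
where $S_B$ is the Bergman projective connection, taken at $P$. The
tau-function is determined, up to a constant factor, by the equations
\begin{equation}\label{deftau}
\f{\p\ln\tau}{\p\l_m}=-\f{1}{12}\,S_B(x_m)\big|_{x_m=0}\,,\qquad m=1,\dots,M\,.
\end{equation}
It is the isomonodromic tau-function of Dubrovin's Frobenius structures on
Hurwitz spaces \cite{KKG}. It also enters the solution of Riemann--Hilbert
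problems with quasi-permutation monodromy \cite{Kor04}, the two-matrix model
\cite{EKK} and formulas for determinants of Laplacians \cite{KK,Liou}; see the
survey \cite{Kor18}.

Kokotov and Korotkin \cite{KK} solved (\ref{deftau}) in arbitrary genus. Their
proof has two parts. The first follows Fay \cite{Fay92}: one varies the
prime-form, the vector of Riemann constants and two multi-valued differentials
${\bf s}$ and ${\cal C}$, the last by letting $g+1$ auxiliary points degenerate.
This produces $S_B$ together with an unwanted second projective connection. The
second part removes that connection by varying and factorizing a regularized
Dirichlet integral. In their work on spaces of Abelian differentials
\cite{KK09}, the Dirichlet integral is replaced by a direct computation, but the
first part remains. That formalism was extended to meromorphic differentials,
which include Hurwitz spaces, in \cite{KaKo}. Direct proofs for $g=0,1$ are
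given in \cite{KS}. The purpose of this paper is to give a proof in all genera
which needs neither of the two parts.

Let $v=(v_1,\dots,v_g)$ be the holomorphic differentials with
$\oint_{a_\a}v_\b=\delta_{\a\b}$, let $\B$ be their matrix of $b$-periods, and
let $\Wcal(P)=\det\|v_\b^{(\a-1)}(P)\|$ be their Wronskian. Let
$\Theta(z)=\Theta(z|\B)$ be the theta-function; subscripts on $\Theta$ denote
derivatives in $z$. The Abel map $\Acal_P$ and the vector of Riemann constants
$K^P$ with base point $P$ are computed in the fundamental polygon $\Lhat$. For
$g=0$ the theta-function, empty products and empty determinants equal $1$.
Fractional powers stand for continuous branches, whose choice affects only
constant factors.

\begin{theorem}[Kokotov--Korotkin \cite{KK}]\label{main}
Let the polygon $\Lhat$ be such that
\begin{equation}\label{polygon}
\Acal_P(\Dcal)+2K^P=0\,.
\end{equation}
Then the expression
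\begin{equation}\label{Fdef}
\Fcal=\f{[d\l(P)]^{\f{g-1}{2}}}{\Wcal(P)}\prod_k E(P,D_k)^{\f{(1-g)d_k}{2}}
\sum_{\a_1,\dots,\a_g=1}^g\Theta_{\a_1\dots\a_g}(K^P)\,
v_{\a_1}(P)\cdots v_{\a_g}(P)
\end{equation}
is non-zero and does not depend on $P$, and the system (\ref{deftau}) is solved
by
\begin{equation}\label{tau}
\tau=\Fcal^{2/3}\prod_{k<l}E(D_k,D_l)^{\f{d_kd_l}{6}}\,.
\end{equation}
\end{theorem}

Condition (\ref{polygon}) does not depend on $P$, since
$K^Q=K^P+(g-1)\Acal_P(Q)$. It persists under small deformations, since its
left-hand side is always a vector of the period lattice.

The proof occupies Section 2. We take auxiliary points $R_0,\dots,R_g$ and form
the divisor of degree zero
\begin{equation}\label{X}
\Xcal=R_1+\dots+R_g-R_0-\tfrac12\Dcal=:\sum_\mu q_\mu X_\mu\,.
\end{equation}
In Section 2.1 we see that (\ref{tau}) is equivalent to
\begin{equation}\label{idea}
\tau^{3/2}={\rm const}\cdot
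\f{\Theta(\Acal(\Xcal))\prod_{\mu<\nu}E(X_\mu,X_\nu)^{q_\mu q_\nu}}
{\det\|v_\a(R_j)\|_{\a,j=1}^g}\,,
\end{equation}
where tensors at the points $R_j$ are evaluated in the parameter $\l$. In
Section 2.2 we differentiate (\ref{idea}) as it stands, with the $R_j$ in general
position, and obtain a residue at $P_m$. The integrand is identified in
Section 2.3, and the residue is computed in Section 2.4. Section 2.5 treats
arbitrary multiplicities, a case stated in \cite{KK} without proof.

The ingredients have well-known sources. The right-hand side of (\ref{idea}) is
the chiral bosonization formula of E.~and H.~Verlinde \cite{VV}. Lemmas
\ref{boson} and \ref{confl} are versions of identities of Fay \cite{Fay92} which
are also used in \cite{KK}; we prove them for completeness. The use of power sums
in Lemma \ref{confl} is suggested by Schur function expansions of $\Theta$, as in
\cite{Nak15}. Lemma \ref{var} contains the formulas of Rauch \cite{Rauch}, and
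products of prime-forms with exponents attached to ramification points are
varied in \cite{GM,Kor18}. Expanding a Green function on the diagonal and taking
a residue at a branch point is the stress-tensor method of conformal field theory
\cite{Kniz,VV}; it is applied to the Szeg\"o kernel in \cite{Nak96,Kor04}. Our
contribution is to turn this method into a complete elementary proof of Theorem
\ref{main}. The point is to treat $-\f12\Dcal$ on the same footing as the
auxiliary points, so that neither the Riemann constants nor any limit of
colliding points has to be differentiated.

\section{Proof of the main theorem}

We use the following classical facts \cite{Fay73,Mum}. Multi-valued objects are
regarded on the universal covering of $\L$.

\begin{itemize}
\item[(A)] The function $\Theta$ is ${\mathbb Z}^g$-periodic, and
$\Theta(z-\B_\a)=\exp(-\pi i\B_{\a\a}+2\pi iz_\a)\,\Theta(z)$, where $\B_\a$ is a
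column of $\B$. A variation of $\B$ changes it by
$\delta\Theta=\f{1}{4\pi i}\sum_{\a,\b}\Theta_{\a\b}\,\delta\B_{\a\b}$ (the heat
equation). For $g\ge1$ it vanishes at all points
$\Acal_P(Q_1+\dots+Q_{g-1})+K^P$ (Riemann's theorem).

\item[(B)] The prime-form is a skew-symmetric holomorphic $(-1/2)$-differential
in each argument. Its zeros are simple and occur exactly when the two arguments
are the same point of $\L$. When $Q$ goes around $a_\a$ or $b_\a$, $E(P,Q)$ is
multiplied by $\pm1$ or $\pm\exp(-\pi i\B_{\a\a}-2\pi i\int_P^Qv_\a)$
respectively, with signs independent of $P$ and $Q$.

\item[(C)] The symmetric bidifferential $W$ is holomorphic off the diagonal, and
$\oint_{a_\a}W(P,\cdot)=0$, $\oint_{b_\a}W(P,\cdot)=2\pi i\,v_\a(P)$. The
connection $S_B$ obeys $S_B(x)\,dx^2=S_B(y)\,dy^2+\{y,x\}\,dx^2$, where
$\{y,x\}$ is the Schwarzian derivative.

\item[(D)] Let $F$ be meromorphic in $\Lhat$, and let $dF$ and $\eta$ be
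meromorphic differentials on $\L$ without poles on the cuts. Then (the bilinear
relation)
$$2\pi i\sum\res F\eta=\sum_\b\Big(\oint_{a_\b}dF\oint_{b_\b}\eta
-\oint_{b_\b}dF\oint_{a_\b}\eta\Big)\,.$$
\end{itemize}
We also use the standard fact that $v$, $\B$ and $E$ depend holomorphically on
the moduli. The values of the multiplicities $d_k$ play no role until the last
step of Section 2.4.

\subsection{Determinantal form of the formula}

Put
$$\sigma(P)=[d\l(P)]^{1/2}\prod_kE(P,D_k)^{-d_k/2}\,,\qquad
\Pi=\prod_{k<l}E(D_k,D_l)^{d_kd_l/4}\,.$$
The zeros and poles in $\sigma^2$ cancel, so $\sigma$ is a holomorphic nowhere
vanishing $g/2$-differential on the universal covering. The first two factors of
(\ref{Fdef}) equal $\sigma^{g-1}(P)/\Wcal(P)$, and (\ref{tau}) reads
$\tau^{3/2}=\Pi\Fcal$.

Let $\eb=\Acal(\Xcal)$; no base point is needed, as $\deg\Xcal=0$. By
(\ref{polygon}),
$$\eb=\Acal_P(R_1+\dots+R_g-R_0)+K^P\,.$$
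Define
\begin{equation}\label{Z}
Z=\Pi\;\f{\Theta(\eb)}{\sigma(R_0)\prod_{j=1}^gE(R_0,R_j)}
\prod_{1\le j<l\le g}E(R_j,R_l)\,\prod_{j=1}^g\sigma(R_j)\,.
\end{equation}

\begin{lemma}\label{boson}
The fraction in (\ref{Z}) does not depend on $R_0$. Moreover,
\begin{equation}\label{T}
Z=T\,\det\|v_\a(R_j)\|_{\a,j=1}^g\,,
\end{equation}
where $T\ne0$ is independent of $R_0,\dots,R_g$.
\end{lemma}

{\it Proof.} Let $R_1,\dots,R_g$ be distinct points of $\L$. The fraction has
tensor weight $0$ in $R_0$. It is holomorphic in $R_0$, because $\Theta(\eb)$
vanishes at $R_0=R_j$ by (A). Its denominator is $[d\l(R_0)]^{1/2}$ times the
product of prime-forms over the divisor $\Xcal+R_0$ of degree one. So by (A) and
(B), up to factors of modulus one, both numerator and denominator are unchanged
when $R_0$ goes around $a_\a$, and both are multiplied by
$\exp(-\pi i\B_{\a\a}+2\pi i\eb_\a)$ when it goes around $b_\a$. The modulus of
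the fraction is therefore single-valued on $\L$, and the fraction is constant by
the maximum principle. For $g=0$ this is all that is claimed.

For $g\ge1$ we compute $Z$ by letting $R_0\to R_1$. The vector
$\eb'=\Acal_P(R_2+\dots+R_g)+K^P$ satisfies $\Theta(\eb')=0$, hence
$$Z=\Pi\,\Big(\sum_\a\Theta_\a(\eb')\,v_\a(R_1)\Big)
\prod_{2\le j<l\le g}E(R_j,R_l)\,\prod_{j=2}^g\sigma(R_j)\,.$$
Thus, as a function of $R_1$, $Z$ is a linear combination of $v_1,\dots,v_g$. By
(\ref{Z}) it is skew-symmetric in $R_1,\dots,R_g$, so it is a constant multiple
of the determinant. Finally, $\eb$ sweeps out an open subset of ${\mathbb C}^g$
as the $R_j$ vary, so $Z\not\equiv0$ and $T\neq0$. $\Box$

\begin{lemma}\label{confl}
For every $P$ we have $T=\kappa\,\Pi\Fcal$, where $\kappa=\prod_{n=0}^{g-1}n!$.
In particular, $\Fcal$ is non-zero and independent of $P$.
\end{lemma}

{\it Proof.} For $g=0$ both sides equal $\Pi/\sigma$. Let $g\ge1$. Put $R_0=P$,
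and let $R_1,\dots,R_g$ have coordinates $y_1,\dots,y_g$ in a local parameter
centred at $P$. The ratio $\det\|v_\a(R_j)\|/\prod_{j<l}(y_l-y_j)$ is holomorphic
near $y=0$ and equals $\Wcal(P)/\kappa$ there. So (\ref{T}) gives
\begin{equation}\label{h}
\Theta\Big(K^P+\sum_{j=1}^g\Acal_P(R_j)\Big)=y_1\cdots y_g\,h(y)\,,\qquad
h(0)=\f{T\,\Wcal(P)}{\kappa\,\Pi\,\sigma^{g-1}(P)}\,,
\end{equation}
with $h$ holomorphic. Define numbers $\xi_j$ by
$\prod_{j=1}^g(1+\xi_jz)=\sum_{n=0}^gz^n/n!$. Then $\xi_1\cdots\xi_g=1/g!$, and
taking logarithms shows that $\sum_j\xi_j=1$ and $\sum_j\xi_j^n=0$ for
$2\le n\le g$. For $y_j=t\xi_j$ the Taylor series of the Abel map therefore gives
$\sum_j\Acal_P(R_j)=t\,v(P)+O(t^{g+1})$, and (\ref{h}) becomes
$$\Theta\big(K^P+t\,v(P)\big)=h(0)\,\f{t^g}{g!}+O(t^{g+1})\,.$$
The $g$-th derivative of the left-hand side at $t=0$ is the sum in (\ref{Fdef}).
This sum thus equals $h(0)$, which is the assertion. (At the zeros of $\Wcal$ the
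singularity of $\Fcal$ is removable.) $\Box$

\medskip
It remains to prove that $T^{2/3}$ satisfies (\ref{deftau}).

\subsection{Variational formulas}

Fix $m$ and write $\p_m=\p/\p\l_m$. Choose distinct points $R_0,\dots,R_g$ inside
$\Lhat$ and outside $\Dcal$, with $\det\|v_\a(R_j)\|\ne0$. Then
$\Theta(\eb)\ne0$ by Lemma \ref{boson}. As $\l_m$ varies, we keep fixed the
values $\l(R_j)$ and the images of the cuts under $\l$.

Give each point $X_\mu$ of the divisor (\ref{X}) a local parameter $\zeta_\mu$,
namely $x_k$ at $D_k$ and $\l-\l(R_j)$ at $R_j$. In these parameters (\ref{Z})
becomes
\begin{equation}\label{ZY}
Z={\rm const}\cdot\Theta(\eb)\,Y\,,\qquad
Y=\prod_{\mu<\nu}E(X_\mu,X_\nu)^{q_\mu q_\nu}\,.
\end{equation}
Introduce the differential
$$\Omega(P)=\sum_\mu q_\mu\,d_P\ln E(P,X_\mu)
=\sum_\mu q_\mu\int_{R_0}^{X_\mu}W(P,\cdot)\,.$$
It has simple poles with residues $q_\mu$ at the points $X_\mu$, and its
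$a$-periods vanish by (C). For meromorphic differentials $\omega,\eta$ put
$$\langle\omega,\eta\rangle=\res_{P_m}\f{\omega\,\eta}{d\l}\,.$$

\begin{lemma}\label{var}
The following formulas hold:
\begin{align*}
\p_m\B_{\a\b}&=2\pi i\,\langle v_\a,v_\b\rangle\,, &
\p_m v_\a(R_j)&=\langle v_\a,W(R_j,\cdot)\rangle\,,\\
\p_m\eb_\a&=\langle v_\a,\Omega\rangle\,, &
\p_m\ln Y&=\tfrac12\langle\Omega,\Omega\rangle\,.
\end{align*}
\end{lemma}

{\it Proof.} Let $f(P)$ be either $\int_{R_0}^Pv_\a$ or
$\sum_\nu q_\nu\ln E(P,X_\nu)$. The latter has tensor weight zero, since
$\sum q_\nu=0$. Near $X_\mu$ write $f=c_\mu\ln\zeta_\mu+f_\mu(\zeta_\mu)$, where
$c_\mu$ is $0$ or $q_\mu$ respectively, and $f_\mu$ is holomorphic in $\zeta_\mu$
and $\l_m$.

Let $\dot f$ be the derivative of $f$ in $\l_m$ at fixed $\l$. It is
single-valued in $\Lhat$, because the $c_\mu$ are constant, and it is holomorphic
away from the $X_\mu$. By (\ref{param}), $\zeta_\mu$ is a function of $\l-\l_m$
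if $X_\mu=P_m$, and a function of $\l$ alone otherwise. Hence
$$\dot f=\p_mf_\mu-\f{df}{d\l}\quad\text{near }X_\mu=P_m\,,\qquad\qquad
\dot f=\p_mf_\mu\quad\text{near }X_\mu\ne P_m\,,$$
where $\p_mf_\mu$ is taken at fixed $\zeta_\mu$. The $a$-periods of $df$ are
constant, so those of $d\dot f$ vanish. For a differential $\eta$ with poles only
among the $X_\mu$, relation (D) with $F=\dot f$ now reads
\begin{equation}\label{bil}
\langle df,\eta\rangle=\sum_\mu\res_{X_\mu}\,(\p_mf_\mu)\,\eta
+\f{1}{2\pi i}\sum_\b\Big(\oint_{a_\b}\eta\Big)\,\p_m\oint_{b_\b}df\,.
\end{equation}

Take $df=v_\a$. For $\eta=v_\b$, $\eta=W(R_j,\cdot)$ and $\eta=\Omega$, the
right-hand side of (\ref{bil}) equals $\f{1}{2\pi i}\p_m\B_{\a\b}$,
$\p_mv_\a(R_j)$ and $\p_m\sum_\mu q_\mu f_\mu(0)=\p_m\eb_\a$ respectively.

Now take $df=\eta=\Omega$. By (\ref{diag}),
$f_\mu(0)=\sum_{\nu\ne\mu}q_\nu\ln E(X_\mu,X_\nu)+{\rm const}$. So the right-hand
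side of (\ref{bil}) equals $\p_m\sum_\mu q_\mu f_\mu(0)=2\,\p_m\ln Y$. $\Box$

\medskip
Let $u_1,\dots,u_g$ be the holomorphic differentials with
$u_j(R_l)=\delta_{jl}$ for $1\le j,l\le g$. Their coefficients in the basis
$v_\a$ form the inverse of the matrix $\|v_\a(R_j)\|$. So Lemma \ref{var} gives
$$\p_m\ln\det\|v_\a(R_j)\|=\sum_{j=1}^g\langle u_j,W(R_j,\cdot)\rangle\,.$$
By (\ref{ZY}), Lemma \ref{var} and the heat equation,
$\p_m\ln Z=\res_{P_m}H/d\l$, where
$$H=\f12\sum_{\a,\b}\f{\Theta_{\a\b}(\eb)}{\Theta(\eb)}\,v_\a v_\b
+\sum_\a\f{\Theta_\a(\eb)}{\Theta(\eb)}\,v_\a\,\Omega+\f12\,\Omega^2\,.$$
Subtracting, we obtain
\begin{equation}\label{varT}
\p_m\ln T=\res_{P_m}\f{1}{d\l}\Big(H-\sum_{j=1}^gu_j\,W(R_j,\cdot)\Big)\,.
\end{equation}

\subsection{The Cauchy kernel and the Bergman projective connection}

In this subsection the covering is fixed. All tensors are evaluated in the
parameter $\l$, and a prime means $d/d\l$. In particular,
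$$J=\Omega+\sum_\a\f{\Theta_\a(\eb)}{\Theta(\eb)}\,v_\a$$
is regarded as a meromorphic function on $\L$.

\begin{lemma}\label{kernel}
At every point $P$ other than the $X_\mu$,
\begin{equation}\label{key}
H(P)-\sum_{j=1}^gu_j(P)\,W(R_j,P)=\f12\,J'(P)-\f14\,S_B(\l)\,.
\end{equation}
\end{lemma}

{\it Proof.} Fix $P$. For $Q$ near $P$ put
\begin{equation}\label{G}
G(Q)=\f{1}{E(P,Q)}\cdot\f{\Theta\big(\eb-\int_P^Qv\big)}{\Theta(\eb)}\,
\exp\Big(-\int_P^Q\Omega\Big)\,.
\end{equation}
Let $s=\l(Q)-\l(P)$. By Taylor's formula, the product of the last two factors is
$1-Js+(H-\f12J')s^2+O(s^3)$, with coefficients taken at $P$. So by (\ref{diag}),
\begin{equation}\label{Gloc}
G=\f1s-J+\Big(H-\f12J'+\f{1}{12}S_B\Big)s+O(s^2)\,.
\end{equation}

We now identify $G$ globally. Up to a factor independent of $Q$, the exponential
in (\ref{G}) equals $E(R_0,Q)\big/\big(\sigma(Q)\prod_{j=1}^gE(Q,R_j)\big)$. By
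the first assertion of Lemma \ref{boson}, this denominator is a non-zero constant
multiple of $\Theta(\eb-\int_{R_0}^Qv)$. Hence
$$G(Q)={\rm const}\cdot\f{\Theta\big(\eb-\int_P^Qv\big)}{E(P,Q)}\cdot
\f{E(R_0,Q)}{\Theta\big(\eb-\int_{R_0}^Qv\big)}\,.$$
By (A) and (B), the first fraction has multipliers $\pm1$ along $a_\a$ and
$\pm\exp(2\pi i\eb_\a)$ along $b_\a$. They do not depend on $P$, so the second
fraction has the inverse multipliers. Thus $G$ extends to a meromorphic function
on $\L$, with at most simple poles at $P,R_1,\dots,R_g$ and no other poles.

A differential is determined by its principal parts and $a$-periods, so
\begin{equation}\label{Gglob}
-dG=W(P,\cdot)-\sum_{j=1}^gc_j\,W(R_j,\cdot)
\end{equation}
for some constants $c_j$. The $b$-periods of $dG$ also vanish. By (C) this means
that $v_\a(P)=\sum_jc_jv_\a(R_j)$ for all $\a$, that is, $c_j=u_j(P)$. Compare
the coefficients of $s^0$ on the two sides of (\ref{Gglob}), using (\ref{Gloc})
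and (\ref{diag}):
$$-H+\f12J'-\f{1}{12}S_B=\f16S_B-\sum_{j=1}^gu_j(P)\,W(R_j,P)\,.$$
This is (\ref{key}). $\Box$

\subsection{Calculation of the tau-function}

Substitute (\ref{key}) into (\ref{varT}). The differential $J'd\l=dJ$ is exact
and has no residue, so
\begin{equation}\label{final}
\p_m\ln T^{2/3}=-\f16\,\res_{P_m}S_B(\l)\,d\l\,.
\end{equation}
Near $P_m$ we have $\l=\l_m+x_m^2$ and $\{\l,x_m\}=-3/(2x_m^2)$. By (C),
$$S_B(\l)\,d\l=\Big(S_B(x_m)+\f{3}{2x_m^2}\Big)\f{dx_m}{2x_m}\,,$$
and the residue of this differential is $\f12S_B(x_m)|_{x_m=0}$. So $T^{2/3}$
satisfies (\ref{deftau}). By Lemma \ref{confl} it is a constant multiple of
(\ref{tau}). Theorem \ref{main} is proved. $\Box$

\subsection{Arbitrary strata and arbitrary polygons}

Now let $d\l$ have zeros $P_m$ of any fixed orders $d_m\ge1$ and poles of any
fixed orders $-d_k\ge2$, with local parameters (\ref{param}). On such a stratum
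the tau-function is defined by \cite{KK}
\begin{equation}\label{deftau2}
\f{\p\ln\tau}{\p\l_m}=-\f{1}{6\,(d_m+1)\,(d_m-1)!}
\Big(\f{d}{dx_m}\Big)^{d_m-1}S_B(x_m)\Big|_{x_m=0}\,.
\end{equation}
For an arbitrary polygon we have $\Acal_P(\Dcal)+2K^P=\B{\bf r}+{\bf r}'$ with
integer vectors ${\bf r},{\bf r}'$. Let
$$\tilde\Theta(z)=\exp\Big(\f{\pi i}{4}\,{\bf r}^t\B{\bf r}+\pi i\,{\bf r}^tz\Big)\,
\Theta\Big(z+\f{\B{\bf r}+{\bf r}'}{2}\Big)\,.$$
Up to a constant factor, this is the theta-function with characteristic
$[{\bf r}/2,{\bf r}'/2]$.

\begin{theorem}
On any stratum and for any polygon, Theorem \ref{main} holds with the system
(\ref{deftau2}) in place of (\ref{deftau}), provided that $\Theta$ and $K^P$ in
(\ref{Fdef}) are replaced by $\tilde\Theta$ and
$\tilde K^P=-\f12\Acal_P(\Dcal)$. Under condition (\ref{polygon}) this
replacement changes nothing.
\end{theorem}

{\it Proof.} The pair $(\tilde\Theta,\tilde K^P)$ satisfies (\ref{polygon}). It
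also has the properties (A), except that the multipliers acquire constant signs.
These signs do not affect the modulus in the proof of Lemma \ref{boson}, and they
cancel between the two fractions in the proof of Lemma \ref{kernel}. So Lemmas
\ref{boson}--\ref{kernel} and formula (\ref{final}) remain valid. Near $P_m$ we
now have
$$S_B(\l)\,d\l=\Big(S_B(x_m)+\f{d_m(d_m+2)}{2x_m^2}\Big)
\f{dx_m}{(d_m+1)\,x_m^{d_m}}\,.$$
The second term has no residue, and the first turns (\ref{final}) into
(\ref{deftau2}). $\Box$

\end{document}
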